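\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}

\title[Continuous orbit equivalence rigidity]{On continuous orbit equivalence rigidity for finitely generated group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize, in terms of bi-Lipschitz geometry, the infinite finitely generated groups for which continuously orbit equivalent minimal topologically free actions are always conjugate. We do the same for topologically transitive actions. Among infinite virtually polycyclic groups, and in particular among virtually cyclic ones, only the integers and the infinite dihedral group have this property. On the other hand, we construct an elementary amenable group which has it and is not virtually cyclic.
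\end{abstract}

\maketitle

\section{introduction}

Conjugacy is the basic notion of isomorphism for actions of a countable group $G$ on compact Hausdorff spaces. Continuous orbit equivalence (coe), whose general theory is due to X. Li \cite{Li}, remembers less: for topologically free actions it amounts to an isomorphism of transformation groupoids. For some groups, however, nothing is lost. We call $G$ \emph{coe rigid} if any two continuously orbit equivalent minimal topologically free actions of $G$ are conjugate. As usual in this subject, a conjugacy may involve an automorphism of $G$.

Boyle and Tomiyama \cite{BT} proved that $\Z$ is coe rigid, even for topologically transitive actions. Li \cite{Li} found counterexamples for free abelian groups and non-abelian free groups; see also \cite{CM} for equicontinuous actions. Jiang \cite{J1} asked what happens for virtually cyclic groups. He proved that the infinite dihedral group $D_\infty$ is coe rigid, and that $\Z\times F$ is not if $F$ is a non-trivial finite group with trivial center. He also indicated how to remove the assumption on the center, and left semidirect products $F\rtimes\Z$ open. The other positive results that we know of concern special actions, such as shifts \cite{Li} or left-right wreath product actions \cite{J2}. This leads to the following question.

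\begin{question}\label{q}
Which infinite finitely generated groups are coe rigid? Are $\Z$ and $D_\infty$ the only ones, at least among amenable groups?
\end{question}

We answer both parts. Give $G$ a right invariant word metric, and call two maps into $G$ \emph{close} if they are at bounded distance. A map $f:G\to G$ is \emph{repetitive} if for every finite $B\subset G$ the set
\[\{g\in G:\ f(hg)f(g)^{-1}=f(h)f(e)^{-1}\text{ for all }h\in B\}\]
is \emph{syndetic}, i.e. meets every ball of some fixed radius. Recall that $G$ is \emph{icc} if all its non-trivial conjugacy classes are infinite.

\begin{thm}\label{thm:min}
For an infinite finitely generated group $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] Any two continuously orbit equivalent minimal topologically free actions of $G$ on compact Hausdorff spaces are conjugate.
\item[(ii)] Any two continuously orbit equivalent minimal free subshifts over $G$ are conjugate.
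\item[(iii)] $G$ has no non-trivial finite normal subgroup, and every repetitive bi-Lipschitz bijection of $G$ is close to an automorphism.
\end{enumerate}
If these conditions hold, then $G$ is isomorphic to $\Z$ or $D_\infty$, or is icc.
\end{thm}

There is a parallel statement for transitive actions. It removes the minimality assumption from Jiang's theorem on $D_\infty$.

\begin{thm}\label{thm:trans}
Conditions (i)--(iii) remain equivalent if ``minimal'' is replaced by ``topologically transitive'' in (i) and (ii), and ``repetitive'' is deleted from (iii). Both $\Z$ and $D_\infty$ satisfy these stronger conditions.
\end{thm}

The following consequence settles Jiang's question for every virtually cyclic group.

\begin{cor}\label{cor:poly}
An infinite virtually polycyclic group is coe rigid if and only if it is isomorphic to $\Z$ or $D_\infty$.
\end{cor}

One might expect the corollary to hold for all amenable groups. It does not.

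\begin{thm}\label{thm:amen}
There is a $2$-generated icc group $G=N\rtimes\Z$, with $N$ locally finite, every bi-Lipschitz bijection of which is close to an inner automorphism. In particular, $G$ is elementary amenable and not virtually cyclic, and any two continuously orbit equivalent topologically transitive, topologically free actions of $G$ are conjugate.
\end{thm}

Let us outline the proofs. The passage between orbit cocycles and bi-Lipschitz bijections comes from Medynets--Sauer--Thom \cite{MST} and Li \cite{Li2}. When (iii) fails, we use it to find an orbit cocycle which is not cohomologous to an automorphism. This does not yet give non-conjugate actions, since a conjugacy need not be related to the given orbit equivalence. We exclude all conjugacies by doubling one orbit in a generic way, in the spirit of Denjoy's construction. For the converse, we use a counting argument for $\Z$ and $D_\infty$, and a version of the Gottschalk--Hedlund argument \cite{GH} for icc groups. The group in Theorem \ref{thm:amen} is a limit of virtually free groups, in which we alternate between relations that force rigidity and relations that force amenability.

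Section \ref{sec:prelim} contains definitions and some lemmas. Non-trivial orbit cocycles are constructed in Section \ref{sec:cocycles}. Theorems \ref{thm:min} and \ref{thm:trans} and Corollary \ref{cor:poly} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:amen} in Section \ref{sec:amen}. Section \ref{sec:remarks} gives further examples and lists what remains open.

Throughout, $G$ is an infinite group with a finite symmetric generating set $S$, and $B_r$ is the set of elements of length at most $r$. Except in Section \ref{sec:amen}, the metric is $d(g,h)=|gh^{-1}|$. We often use that $\Aut(G)$ is countable.

\section{preliminaries}\label{sec:prelim}

\subsection{Cocycles and continuous orbit equivalence}
All actions in Sections \ref{sec:prelim}--\ref{sec:proofs} are by homeomorphisms, and the spaces $X$, $Y$, $Z$ are non-empty, compact and Hausdorff. An action is \emph{topologically free} if each $g\neq e$ has a nowhere dense set of fixed points. It is \emph{(topologically) transitive} if every non-empty invariant open set is dense. Recall that the orbit closure of $x$ is minimal if and only if $\{g:gx\in U\}$ is syndetic for every neighborhood $U$ of $x$.

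We use the homeomorphism in a continuous orbit equivalence to identify the two spaces, and so work with the following notion.

\begin{definition}
A \emph{coe pair} on $X$ consists of two topologically free actions of $G$ on $X$, written $gx$ and $g*x$, for which there are continuous maps $c,b:G\times X\to G$ with
\[gx=c(g,x)*x,\qquad h*x=b(h,x)x.\]
The pair is \emph{trivial} if there are $\phi\in\Aut(G)$ and a continuous $L:X\to G$ with
\begin{equation}\label{eq:trivial}
c(g,x)=L(gx)^{-1}\phi(g)L(x)\quad\text{for all }g\in G,\ x\in X.
\end{equation}
The two actions are \emph{conjugate} if there are $\phi\in\Aut(G)$ and a homeomorphism $\Phi$ of $X$ with $\Phi(gx)=\phi(g)*\Phi(x)$ for all $g$ and $x$.
\end{definition}

The two actions have the same orbits, so if one is minimal or transitive, so is the other. By topological freeness, $c(gh,x)=c(g,hx)c(h,x)$, the map $b$ satisfies the same identity for $*$, and $c_x:=c(\cdot,x)$ is a bijection of $G$ with inverse $b(\cdot,x)$; see \cite[Lemmas 2.8 and 2.10]{Li}. If \eqref{eq:trivial} holds, then $c_x$ is close to the automorphism $L(x)^{-1}\phi(\cdot)L(x)$.

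The next lemma is \cite[Proposition 4.4]{Li}; we include the short proof.

\begin{lem}\label{lem:Li}
The two actions of a trivial coe pair are conjugate.
\end{lem}
\begin{proof}
Put $\Phi(x)=L(x)*x$ and $\Psi(x)=\phi^{-1}(L(x)^{-1})x$. By \eqref{eq:trivial} we have $\Phi(gx)=\phi(g)*\Phi(x)$, whence $\Phi\Psi(x)=x$. Moreover $\Phi(x)=gx$ for the element $g$ with $c(g,x)=L(x)$. For this $g$, \eqref{eq:trivial} gives $L(gx)=\phi(g)$, so $\Psi\Phi(x)=x$.
\end{proof}

\subsection{Subshifts}
For a finite set $A$, let $G$ act on $A^G$ by $(gx)(h)=x(hg)$. A \emph{subshift} is an action which embeds equivariantly in some $A^G$. Equivalently, it has a finite clopen partition whose translates separate points. Every countable group has a free subshift \cite{GJS}. We fix one and call it $\Sigma$.

Two points $x,y$ of a subshift are \emph{homoclinic} if the distance between $gx$ and $gy$ tends to $0$ as $g\to\infty$. This is an invariant equivalence relation. In $A^G$ it says that $\Delta(x,y):=\{g:x(g)\ne y(g)\}$ is finite. Note that $\Delta(kx,ky)=\Delta(x,y)k^{-1}$.

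\begin{lem}\label{lem:homoclinic}
In a minimal free subshift $X$, the points $x$ which are not homoclinic to $hx$ for any $h\neq e$ are dense.
\end{lem}
\begin{proof}
By Baire's theorem, it suffices to show that for $h\ne e$ and finite $D\subset G$, the closed set $\{x\in X:\Delta(x,hx)=D\}$ contains no non-empty open set $U$. Suppose it does, and fix $x\in U$. By freeness there is $u\in D$. By minimality, $kx\in U$ for infinitely many $k$.

For such $k$, put $x'=k^{-1}hkx$. Then $\Delta(x,x')=Dk$. Hence, with finitely many exceptions for $k$, we have $x'\in U$ and $uk\notin D$, and therefore
\[x(ukh)=x(uk)\neq x'(uk)=x'(ukh).\]
Thus $ukh\in Dk$, i.e. $khk^{-1}\in u^{-1}D$. So $khk^{-1}$ equals a fixed element $h'\neq e$ for infinitely many $k$. For these $k$ we have $\Delta(kx,h'kx)=Dk^{-1}$, so any cluster point of the points $kx$ is fixed by $h'$. This contradicts freeness.
\end{proof}

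\subsection{Bi-Lipschitz bijections of $G$}
Let $\Omega_K$ be the set of bijections $f:G\to G$ such that $f(e)=e$ and both $f$ and $f^{-1}$ are $K$-Lipschitz. It is compact in the topology of pointwise convergence, and $f\mapsto f^{-1}$ is continuous. As in \cite{MST,Li2}, the group $G$ acts on it by
\[(g\cdot f)(h)=f(hg)f(g)^{-1}.\]
This is a subshift, because $f$ is determined by the elements $(g\cdot f)(s)\in B_K$ with $g\in G$, $s\in S$. A point of $\Omega_K$ is repetitive exactly when its orbit closure is minimal. Replacing a bi-Lipschitz bijection $f$ by $f(\cdot)f(e)^{-1}$ does not affect whether it is repetitive, or close to an automorphism. So we only need to consider elements of the spaces $\Omega_K$.

For a coe pair on $X$, the cocycle identities show that $x\mapsto c_x$ is a continuous equivariant map from $X$ to some $\Omega_K$. In particular, if $X$ is minimal, then each $c_x$ is repetitive. Conversely, we have the following.

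\begin{lem}\label{lem:pair}
Let $X$ be a free subshift and let $x\mapsto f_x$ be a continuous equivariant map $X\to\Omega_K$. Then $h*x:=f_x^{-1}(h)x$ defines a second free subshift action on $X$, and the two actions form a coe pair with $c_x=f_x$.
\end{lem}
\begin{proof}
Equivariance gives $f_x^{-1}(h_1h_2)=f_{h_2*x}^{-1}(h_1)f_x^{-1}(h_2)$. Hence $*$ is an action. It is free, and $gx=f_x(g)*x$. Take a finite clopen partition whose translates under the first action separate points, so fine that $x\mapsto f_x^{-1}(s)$ is constant on its atoms for each $s\in S$. Suppose that $h*x$ and $h*y$ lie in the same atom for every $h$. The identity above gives $f_x=f_y$. So $gx$ and $gy$ lie in the same atom for every $g$, and $x=y$.
\end{proof}

\section{existence of non-trivial orbit cocycles}\label{sec:cocycles}

We first shear $G$ along an element with finite conjugacy class.

\begin{proposition}\label{prop:shear}
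Suppose that $z\neq e$ has a finite conjugacy class and $\langle z\rangle$ has infinite index in $G$.
\begin{enumerate}
\item There is a non-trivial coe pair of minimal free subshifts.
\item If $z$ has infinite order, then some repetitive bi-Lipschitz bijection of $G$ is not close to an automorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Theta$ be the set of pairs $(w,\theta)$, where $w$ is conjugate to $z$ and $\theta:G\to\Z$ satisfies
\[\theta(e)=0,\qquad \theta(hw)=\theta(h),\qquad \min_{s\in S}\theta(sh)=\theta(h)-1\qquad(h\in G).\]
Such a $\theta$ is $1$-Lipschitz and takes every negative integer value. The space $\Theta$ is compact, and $G$ acts on it by $g(w,\theta)=(gwg^{-1},\theta(\cdot\,g)-\theta(g))$. To see that it is non-empty, let $v_n\to\infty$ in the infinite Schreier graph $G/\langle z\rangle$, and take a limit point of the functions $h\mapsto\operatorname{dist}(h\langle z\rangle,v_n)-\operatorname{dist}(\langle z\rangle,v_n)$.

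Fix a point $y=(w,\theta,\sigma)$ in a minimal subset $Y$ of $\Theta\times\Sigma$. Replacing $z$ by a conjugate, we assume $w=z$. Write $[\cdot]$ for the nearest integer and $\|\cdot\|$ for the distance to $\Z$. For irrational $\alpha\in(0,1)$, define
\[f_\alpha(g)=gz^{[\alpha\theta(g)]}.\]
This is a bijection with inverse $g\mapsto gz^{-[\alpha\theta(g)]}$. For $s\in S$ we have $f_\alpha(sg)f_\alpha(g)^{-1}=s(gzg^{-1})^j$ with $|j|\le1$, and similarly for the inverse. Hence $f_\alpha\in\Omega_K$ for some $K$.

For a neighborhood $U$ of $y$ and $0<\epsilon<1/2$, put
\[R_\alpha(U,\epsilon)=\{g:\ gy\in U,\ \|\alpha\theta(g)\|<\epsilon\}.\]
This set is syndetic. Indeed, let $G$ act on $Y\times\R/\Z$ by $g(y',u)=(gy',u+\alpha\theta'(g))$, where $\theta'$ is the second coordinate of $y'$. Every minimal subset meets the fiber over $y$, and rotations of $\R/\Z$ commute with the action. So $(y,0)$ lies in a minimal subset, and $R_\alpha(U,\epsilon)$ is one of its return sets.

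Fix $r$. If $U$ and $\epsilon$ are small enough, then each $g\in R_\alpha(U,\epsilon)$ commutes with $z$ and satisfies, for all $h\in B_r$,
\[\theta(hg)=\theta(h)+\theta(g),\qquad[\alpha\theta(hg)]=[\alpha\theta(h)]+[\alpha\theta(g)].\]
Here we use that $\alpha\theta(h)\notin\frac12+\Z$. Thus $g\cdot f_\alpha=f_\alpha$ on $B_r$. It follows that the return set of $x_\alpha:=(f_\alpha,\sigma)\in\Omega_K\times\Sigma$ to any of its neighborhoods contains some $R_\alpha(U,\epsilon)$. So $f_\alpha$ is repetitive, and the orbit closure $X_\alpha$ of $x_\alpha$ is a minimal free subshift. Lemma \ref{lem:pair} gives a coe pair on $X_\alpha$.

(1) Suppose that all these pairs are trivial. The map $L$ in \eqref{eq:trivial} is constant near $x_\alpha$, so $f_\alpha$ agrees with an automorphism $\phi$ on some $R_\alpha(U,\epsilon)$. We may take $U$ from a countable base and $\epsilon$ rational. Choose $r\in\N$ with $B_rR_\alpha(U,\epsilon/2)=G$.

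Uncountably many $\alpha$ give the same quadruple $(\phi,U,\epsilon,r)$. Among them choose $\alpha$ and $\alpha'=\alpha+\delta$ with $0<\delta(r+1)<\epsilon/2$. Since $\theta$ is $1$-Lipschitz and takes all negative integer values, there is $g\in R_\alpha(U,\epsilon/2)$ with $|\theta(g)+1/\delta|\le r+1$. Then
\[|\alpha'\theta(g)-\alpha\theta(g)+1|<\epsilon/2.\]
So $g\in R_{\alpha'}(U,\epsilon)$ and $[\alpha'\theta(g)]=[\alpha\theta(g)]-1$. We get $\phi(g)=f_\alpha(g)=f_{\alpha'}(g)z=\phi(g)z$, a contradiction.

(2) For $\alpha\ne\alpha'$, the elements $f_\alpha(g)f_{\alpha'}(g)^{-1}=(gzg^{-1})^{[\alpha\theta(g)]-[\alpha'\theta(g)]}$ form an infinite set. So no two of the maps $f_\alpha$ are close, and only countably many are close to automorphisms.
\end{proof}

\begin{cor}\label{cor:dichotomy}
If condition (iii) of Theorem \ref{thm:min} fails, then there is a non-trivial coe pair of minimal free subshifts. If it holds, then $G$ is $\Z$, $D_\infty$ or icc.
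\end{cor}
\begin{proof}
If $G$ has a non-trivial finite normal subgroup, apply Proposition \ref{prop:shear}(1) to one of its non-trivial elements. If $f\in\Omega_K$ is repetitive and not close to an automorphism, apply Lemma \ref{lem:pair} to a minimal subset of $\overline{G\cdot f}\times\Sigma$. This subset projects onto $\overline{G\cdot f}$, so it contains a point $x$ with $c_x=f$, and the pair is non-trivial.

Now suppose that (iii) holds and $G$ is not icc. An element $z\neq e$ with finite conjugacy class has infinite order, since otherwise its normal closure would be finite by Dietzmann's lemma. By Proposition \ref{prop:shear}(2), $\langle z\rangle$ has finite index. The only infinite virtually cyclic groups without non-trivial finite normal subgroups are $\Z$ and $D_\infty$.
\end{proof}

\section{proofs}\label{sec:proofs}

\subsection{Non-rigidity part}

\begin{proposition}\label{prop:double}
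If $G$ has a non-trivial coe pair of minimal free subshifts, then it has a coe pair of minimal free subshifts which are not conjugate.
\end{proposition}
\begin{proof}
Let $X$ carry the given pair, with cocycles $c$ and $b$. By Lemma \ref{lem:pair}, the diagonal action on $Z=X\times\{0,1\}^G$ and the action $h*(y,\eta)=b(h,y)(y,\eta)$ form a coe pair of free subshifts. We assume that the restrictions of these two actions to every minimal subset of $Z$ are conjugate, and prove that the pair on $X$ is trivial.

The space $X$ has no isolated points, so we may fix a homeomorphism $X\cong\{0,1\}^\N$. For $x\ne y$, let $n(x,y)$ be the first digit at which $x$ and $y$ differ. For $p=(x,\omega)$ in $P:=X\times\{0,1\}^\N$, define
\[Y_p=\{(y,\eta)\in Z:\ \eta(g)=\omega_{n(x,gy)}\text{ whenever }gy\neq x\}.\]
This set is closed and invariant. It has one point over each $y\notin Gx$ and two points over each $y\in Gx$. Denote the two points over $x$ by $z_p^0$ and $z_p^1$, according to the value of $\eta(e)$.

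\textbf{Claim 1:} The map $p\mapsto Y_p$ is continuous for the Hausdorff metric, and $Y_p$ is minimal if $\omega$ is not eventually constant.

Every non-empty closed invariant subset of $Y_p$ projects onto $X$, and so contains all the one-point fibers. In particular $Gz_p^0\cup Gz_p^1$ is dense in $Y_p$. Since $z_p^0$ and $z_p^1$ depend continuously on $p$, the map is lower semicontinuous. It is upper semicontinuous because $\{(p,z):z\in Y_p\}$ is closed. If $\omega$ is not eventually constant and $i\in\{0,1\}$, there are points $y\notin Gx$ tending to $x$ with $\omega_{n(x,y)}=i$. So $z_p^i$ is a limit of one-point fibers, and $Y_p$ is minimal. This proves the claim.

Write $\approx$ for the homoclinic relation of the action $*$, on $Z$ or on $X$.

\textbf{Claim 2:} There are $\phi\in\Aut(G)$, a continuous map $\Phi_0:X\to X$ with $\Phi_0(gx)=\phi(g)*\Phi_0(x)$, and a non-empty open set $V\subset X$, such that each $x\in V$ satisfies $\Phi_0(x)\approx k*x$ for some $k\in G$.

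Fix an embedding $\iota:Z\to A^G$ with $A$ finite and $\iota(h*z)=h\iota(z)$. For $\phi\in\Aut(G)$ and continuous $\lambda:Z\to A$, define $\Psi_{\phi,\lambda}:Z\to A^G$ by
\[\Psi_{\phi,\lambda}(z)(\phi(g))=\lambda(gz).\]
Then $\Psi_{\phi,\lambda}(gz)=\phi(g)\Psi_{\phi,\lambda}(z)$. If $\Phi$ is a conjugacy on $Y_p$ with automorphism $\phi$, then $\iota\Phi=\Psi_{\phi,\lambda}|_{Y_p}$, where $\lambda$ is any continuous extension of $z\mapsto\iota(\Phi(z))(e)$. Hence the countably many sets
\[P_{\phi,\lambda}=\{p\in P:\ \Psi_{\phi,\lambda}(Y_p)=\iota(Y_p)\}\]
cover a comeager subset of $P$. They are closed by Claim 1, so one of them has non-empty interior. That one contains a set $V\times\{\omega\}$ where, for some $m$, the set $V$ is a cylinder specified by the digits of index less than $m$, and $\omega_n=0$ for all $n\geq m$.

For $x\in V$, the function $y\mapsto\omega_{n(x,y)}$ extends to a continuous function $u$ on $X$ which vanishes on $V$ and does not depend on $x$. Put $j(y)=(y,(u(gy))_{g\in G})$. The embedding $j:X\to Z$ is equivariant for both actions. For $p=(x,\omega)$ with $x\in V$, we have
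\[Y_p=j(X)\sqcup Gz_p^1,\qquad z_p^0=j(x),\]
and $j(X)$ is the only minimal subset of $Y_p$. The map $\Phi=\iota^{-1}\Psi_{\phi,\lambda}$ sends $Y_p$ onto itself and satisfies $\Phi(gz)=\phi(g)*\Phi(z)$. So it preserves $j(X)$, and $\Phi_0:=j^{-1}\Phi j$ is defined and does not depend on $x$. Surjectivity on $Y_p$ forces $\Phi(z_p^1)=k*z_p^1$ for some $k$.

The points $z_p^0$ and $z_p^1$ are homoclinic for the first action, so $\Phi(z_p^0)\approx\Phi(z_p^1)$. Also $z_p^0\approx z_p^1$, since $h*z_p^i=b(h,x)z_p^i$ and $b(\cdot,x)$ is a bijection. Therefore
\[\Phi(z_p^0)\approx\Phi(z_p^1)=k*z_p^1\approx k*z_p^0.\]
Projecting to $X$ proves Claim 2.

The relation $\approx$ is $F_\sigma$. By Baire's theorem, a single $k$ therefore works on some non-empty clopen set $V'\subset V$. If $gy\in V'$, then $\phi(g)*\Phi_0(y)\approx k*(gy)$, and so
\[\Phi_0(y)\approx\big(\phi(g)^{-1}kc(g,y)\big)*y.\]
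Finitely many sets $g^{-1}V'$ cover $X$. Hence there is a continuous $L:X\to G$ with $\Phi_0(y)\approx L(y)*y$ for every $y\in X$. Now
\[\big(L(gy)c(g,y)\big)*y\approx\Phi_0(gy)=\phi(g)*\Phi_0(y)\approx\big(\phi(g)L(y)\big)*y.\]
By Lemma \ref{lem:homoclinic}, applied to $*$, we have $L(gy)c(g,y)=\phi(g)L(y)$ for a dense set of $y$. By continuity this holds for all $y$, so the pair on $X$ is trivial.
\end{proof}

Without minimality, an orbit can be marked more directly.

\begin{proposition}\label{prop:mark}
If some $f\in\Omega_K$ is not close to an automorphism, then $G$ has a coe pair of transitive free subshifts which are not conjugate.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:pair} to $Z=\Omega_K\times\Sigma\times\{0,1\}^G\times\{0,1\}^G$. Fix $\sigma\in\Sigma$, and let $Y_\eta$ be the orbit closure of $z_\eta=(f,\sigma,\mathbf 1_{\{e\}},\eta)$. Points of $Y_\eta\setminus Gz_\eta$ have third coordinate $0$, so $Gz_\eta$ is the only dense orbit in $Y_\eta$.

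Suppose that the two actions on $Y_\eta$ are conjugate via $(\Phi,\phi)$. After composing $\Phi$ with a group element and $\phi$ with an inner automorphism, we have $\Phi(z_\eta)=z_\eta$. Then $\Phi(gz_\eta)=f^{-1}(\phi(g))z_\eta$. Reading the last coordinate at $e$ gives a continuous map $Y_\eta\to\{0,1\}$, which extends to a continuous $\lambda:Z\to\{0,1\}$ with
\begin{equation}\label{eq:code}
\lambda(gz_\eta)=\eta\big(f^{-1}(\phi(g))\big)\quad\text{for all }g\in G.
\end{equation}
Now fix $(\phi,\lambda)$ and let $\eta$ vary. For some $r$, the left side of \eqref{eq:code} depends only on $\eta|_{B_rg}$. Since $f$ is not close to $\phi$, we have $f^{-1}(\phi(g))\notin B_rg$ for infinitely many $g$. Changing a solution $\eta$ at any one of these places $f^{-1}(\phi(g))$ destroys \eqref{eq:code}. So the solutions form a closed nowhere dense set. There are only countably many $(\phi,\lambda)$, so for generic $\eta$ there is no conjugacy on $Y_\eta$.
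\end{proof}

\subsection{Rigidity part}

For $\Z$, the next proposition is due to Boyle and Tomiyama \cite{BT}, and our count of points on half-lines is in the spirit of \cite{BT,BS}. For minimal actions of $D_\infty$, the resulting conjugacy is Jiang's theorem \cite{J1}.

\begin{proposition}\label{prop:line}
If $G$ is $\Z$ or $D_\infty$, then every transitive coe pair is trivial.
\end{proposition}
\begin{proof}
Generate $\Z$ by $\pm1$, and $D_\infty$ by two involutions. Then $G$ is isometric to $\Z$. Its isometry group $I$ contains the group of right translations $\rho_g(h)=hg^{-1}$ with index two, and acts simply transitively on the set of half-lines.

If $E\subset G$ differs from a half-line by a finite set, let $\langle E\rangle$ be the unique half-line with $|E\setminus\langle E\rangle|=|\langle E\rangle\setminus E|<\infty$. Let $f\in\Omega_K$ and let $H$ be a half-line. The set $f(H)$ and its complement are infinite, and the edges between them lie in a ball depending only on $K$ and $H$. So $\langle f(H)\rangle$ is defined, and it is a locally constant function of $f$.

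The map $H\mapsto\langle f(H)\rangle$ commutes with taking complements and with extending a half-line by one point. Hence there is a unique $\hat f\in I$ with $\hat f(H)=\langle f(H)\rangle$ for all $H$. The map $\Lambda(x)=\widehat{c_x}$ is locally constant. Since $c_{gx}=\rho_{c(g,x)}\,c_x\,\rho_g^{-1}$ and $\langle\cdot\rangle$ commutes with isometries,
\[\Lambda(gx)=\rho_{c(g,x)}\Lambda(x)\rho_g^{-1}.\]
So the class of $\Lambda(x)$ in $I/\rho(G)$ is invariant, and hence constant by transitivity. Write $\Lambda(x)=\rho_{L(x)}^{-1}\tau$ with $\tau\in I$ fixed, and define $\phi\in\Aut(G)$ by $\tau\rho_g\tau^{-1}=\rho_{\phi(g)}$. The displayed identity becomes \eqref{eq:trivial}.
\end{proof}

\begin{proposition}\label{prop:icc}
If $G$ is icc, then a transitive coe pair in which every $c_x$ is close to an automorphism is trivial.
\end{proposition}
\begin{proof}
By Baire's theorem, there are $\phi\in\Aut(G)$, $r\in\N$ and a non-empty open set $U$ such that $c(g,x)\phi(g)^{-1}\in B_r$ for all $x\in U$ and $g\in G$. Let $G$ act on $X\times G$ by
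\[g(x,k)=(gx,\,c(g,x)k\phi(g)^{-1}).\]
The closure $M$ of $G(U\times\{e\})$ lies in $X\times B_r$. So it is compact, and by transitivity it projects onto $X$. If $(x,k)$ and $(x,k')$ lie in $M$, then $\phi(g)k^{-1}k'\phi(g)^{-1}\in B_{2r}$ for all $g$, so $k=k'$ as $G$ is icc. Thus $M$ is the graph of a continuous map, which we write as $x\mapsto L(x)^{-1}$. Invariance of $M$ is exactly \eqref{eq:trivial}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:min} and \ref{thm:trans}]
In both theorems (i) clearly implies (ii). If the minimal version of (iii) fails, then both versions of (ii) fail, by Corollary \ref{cor:dichotomy} and Proposition \ref{prop:double}. Together with Proposition \ref{prop:mark}, this shows that (ii) implies (iii) in both theorems.

Assume either version of (iii). By Corollary \ref{cor:dichotomy}, $G$ is $\Z$, $D_\infty$ or icc. Consider a coe pair which is minimal or transitive, according to the version. In the minimal case each $c_x$ is repetitive, so in both cases each $c_x$ is close to an automorphism. The pair is trivial by Proposition \ref{prop:line} or \ref{prop:icc}, and Lemma \ref{lem:Li} gives (i). Finally, $\Z$ and $D_\infty$ satisfy both versions of (i) by Proposition \ref{prop:line} and Lemma \ref{lem:Li}.
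\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
It remains to show that (iii) fails if $G$ is virtually polycyclic and icc. We first note that two close homomorphisms $\psi_1,\psi_2:H\to G$ with images of finite index are equal. Indeed, for $k$ in the finite set $E=\{\psi_1(h)\psi_2(h)^{-1}:h\in H\}$ we have $\psi_1(h)k\psi_2(h)^{-1}\in E$. So $\psi_2(h)k\psi_2(h)^{-1}\in E^{-1}E$ for all $h$, and $k=e$.

The group $G$ has a normal subgroup $A\cong\Z^n$ with $n\ge1$. It is not central, and $G/A$ is virtually torsion-free. Choose $a\in A$ and $g\in G$ with $[a,g]:=aga^{-1}g^{-1}\ne e$. Then choose a prime $p$ such that $[a,g]\notin A^p$ and $G/A$ has no element of order $p$. Let $H$ be the kernel of the action of $G$ on $A/A^p$. The formula $\psi(h)=[a,h]^{1/p}h$, with the root taken in $A$, defines an automorphism of $H$. It fixes the centralizer of $A$ pointwise, and $\psi^p$ is conjugation by $a$.

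Extend $\psi$ to $G$ by $f(uh)=u\psi(h)$, where $u$ runs over a transversal of $G/H$ containing $e$. Then $f$ is a bijective quasi-isometry, hence bi-Lipschitz. It is repetitive, because $h\cdot f=f$ for $h\in H$.

Suppose that $f$ is close to $\phi\in\Aut(G)$. By the first paragraph, $\phi|_H=\psi$, and then $\phi^p$ is conjugation by $a$ on all of $G$. As $\phi$ fixes $A$ pointwise, $y=\phi(g)g^{-1}$ centralizes $A$, so $\phi(y)=y$. Hence $y^p=\phi^p(g)g^{-1}=[a,g]\in A$. This forces $y\in A$ and $[a,g]\in A^p$, a contradiction.
\end{proof}

\section{an elementary amenable rigid group}\label{sec:amen}

Our group is a limit of virtually free HNN extensions, like the amenable lacunary hyperbolic groups of Olshanskii, Osin and Sapir \cite{OOS}. That quasi-isometries can detect relations of widely separated lengths goes back to Bowditch \cite{Bo}. Rigidity of line patterns in trees was studied by Cashen and Macura \cite{CaM}; we prove the variant that we need.

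In this section word metrics are left invariant. The substitution $f\mapsto(g\mapsto f(g^{-1})^{-1})$ exchanges the two conventions and fixes automorphisms. Left translations are now close to inner automorphisms.

A \emph{marked group} is a group with generators $a,t$ and a homomorphism $\chi$ to $\Z$ with $\chi(a)=0$ and $\chi(t)=1$. In any marked group we write
\[N=\ker\chi,\qquad a_i=t^iat^{-i},\qquad N_k=\langle a_0,\dots,a_k\rangle.\]
Quotients are always marked by the images of $a$ and $t$. A quotient is \emph{$\rho$-faithful} if its kernel contains no non-trivial element of length at most $\rho$. A marked group is \emph{admissible} if it is virtually free, non-abelian, and has no non-trivial finite normal subgroup.

\subsection{Lifting bi-Lipschitz bijections}

\begin{lem}\label{lem:lift}
Let $H$ be presented on $a,t$ by relators of length at most $R$, where $R\geq 2$, and let $q:H\to H'$ be $K^2R$-faithful. Then each $K$-bi-Lipschitz bijection $f$ of $H'$ fixing $e$ lifts to a $K$-bi-Lipschitz bijection $\tilde f$ of $H$. Moreover, there is an automorphism $\delta$ of $\ker q$ with $\tilde f(\gamma h)=\delta(\gamma)\tilde f(h)$ for all $\gamma\in\ker q$ and $h\in H$.
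\end{lem}
\begin{proof}
Label each oriented edge $(g,gs)$ of the Cayley graph of $H'$ by the unique element of $H$ of length at most $K$ which maps to $f(g)^{-1}f(gs)$. Along a backtrack or a relator, the product of the labels lies in $\ker q$ and has length at most $KR$, so it is trivial. We may therefore define $\tilde f(h)$ as the product of the labels along the path from $e$ spelled by any word representing $h$. This is a $K$-Lipschitz lift of $f$, and $\tilde f(\gamma h)=\tilde f(\gamma)\tilde f(h)$ for $\gamma\in\ker q$.

Lift $f^{-1}$ in the same way. Either composition $u$ of the two lifts is $K^2$-Lipschitz, fixes $e$ and covers the identity. Faithfulness gives $u(h)^{-1}u(hs)=s$ for each generator $s$, so $u$ is the identity. Put $\delta=\tilde f|_{\ker q}$.
\end{proof}

\subsection{Line patterns}
Fix an admissible group $V$. It is neither $\Z$ nor $D_\infty$, so it is a non-elementary hyperbolic group without non-trivial finite normal subgroups. As is well known, such a group is icc, and it acts minimally and topologically freely on its boundary. Fix a proper cocompact action of $V$ on a locally finite tree $T$ without leaves.

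A \emph{pattern} is the $V$-orbit of the axis of an element of $N$ of infinite order. Patterns exist, because $N$ is a non-trivial normal subgroup and so is infinite. In a finite union of orbits of axes, only finitely many lines meet a given ball, and the lengths $|\ell\cap\ell'|$ of the overlaps of distinct lines are bounded. Indeed, by properness distinct axes do not share a ray, and there are only finitely many orbits of intersecting pairs.

By a \emph{$K$-quasi-isometry} of $T$ we mean a map $F$ on vertices, with $K$-dense image and with multiplicative and additive constants $K$. It induces a map $F_*$ on $\partial T$, and hence on lines. By the Morse lemma, there is $C=C(K,T)$ with the following properties.
\begin{enumerate}
\item[(M1)] $F(\ell)$ and $F_*\ell$ are at Hausdorff distance at most $C$.
\item[(M2)] $K^{-1}|\ell\cap\ell'|-C\le|F_*\ell\cap F_*\ell'|\le K|\ell\cap\ell'|+C$, and $d(F_*\ell,F_*\ell')\le Kd(\ell,\ell')+C$.
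\item[(M3)] If $F_*$ agrees on $\partial T$ with $g\in V$, then $d(Fx,gx)\le C$ for all $x$.
\end{enumerate}
We say that $F$ \emph{preserves} a pattern $\cL$ if $F_*\cL\subset\cL$.

\begin{lem}\label{lem:pattern}
For every $K$ there are finitely many patterns such that each $K$-quasi-isometry of $T$ preserving all of them is close to an element of $V$.
\end{lem}
\begin{proof}
First suppose that $F$ preserves every pattern. Fix a pattern $\cA$, and let $p$ bound the overlaps of its distinct lines.

\textbf{Claim 1:} If $\ell_1,\ell_2\in\cA$ are disjoint, then $(F_*\ell_1,F_*\ell_2)\in V(\ell_1,\ell_2)$.

Let $[x_1,x_2]$ be the bridge from $\ell_1$ to $\ell_2$, and let $\beta$ be its length. Choose $r_1,r_2\in N$ with axes $\ell_1,\ell_2$ and translation lengths satisfying
\[\tau_1>K(2p+\beta+C),\qquad\tau_2>K(\tau_1+C).\]
The axis $\ell$ of $r=r_1r_2$ is the union of the $\langle r\rangle$-translates of the geodesic through $r_2^{-1}x_2$, $x_2$, $x_1$, $r_1x_1$, $r_1x_2$. So it runs successively along the lines $\dots,\ell_2,\ell_1,r\ell_2,r\ell_1,\dots$, for lengths $\tau_2$ and $\tau_1$ alternately, with a translate of the bridge between consecutive ones. Since $(\ell_1,r\ell_2)=r_1(\ell_1,\ell_2)$, any two consecutive lines, with the translate of $\ell_1$ listed first, form a pair in $V(\ell_1,\ell_2)$. Every other line of $\cA$ meets $\ell$ in length at most $2p+\beta$.

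We have $F_*\ell=g\ell$ for some $g\in V$. By (M2) and the choice of the $\tau_i$, the length of the overlap of $g^{-1}F_*\ell_i$ with $\ell$ forces $g^{-1}F_*\ell_i\in\langle r\rangle\ell_i$ for $i=1,2$. These two lines are at distance at most $K\beta+C<\tau_1$, so they are consecutive. This proves the claim.

\textbf{Claim 2:} $F$ is within distance $C$ of an element of $V$.

Fix $\xi\in\partial T$ with trivial stabilizer. By minimality of the boundary action, every boundary point is a limit of lines of $\cA$; choose $\ell_n\in\cA$ with both ends tending to $\xi$. Let $\ell\in\cA$. For large $n$, Claim 1 gives $g_n\in V$ with $g_n\ell=F_*\ell$ and $g_n\ell_n=F_*\ell_n$. Eventually $g_n$ takes the projection of $\xi$ on $\ell$ to the projection of $F_*\xi$ on $F_*\ell$. By properness, $g_n$ takes some value $g$ infinitely often. Then $g\ell=F_*\ell$ and $g\xi=F_*\xi$. The second equation determines $g$ independently of $\ell$. So $F_*$ agrees with $g$ on $\cA$, hence on $\partial T$, and (M3) proves the claim.

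To reduce to finitely many patterns, choose $\rho$ such that no non-trivial element of $V$ moves all points of some $\rho$-ball by at most $2C$. This is possible because the action is proper and cocompact and each non-trivial element has unbounded displacement. Suppose that on every $(\rho+1)$-ball a map is within $C$ of some element of $V$. Then adjacent centers give the same element, so the map is globally within $C$ of that element.

Enumerate the patterns. If the lemma fails, then for each $j$ there are a $K$-quasi-isometry $F_j$ preserving the first $j$ patterns, and a $(\rho+1)$-ball on which $F_j$ is not within $C$ of any element of $V$. After composing on both sides with elements of $V$ and passing to a subsequence, we may assume that the ball is fixed and that $F_j$ converges pointwise to a $K$-quasi-isometry $F$. By (M1) and the local finiteness of patterns, $F$ preserves every pattern. This contradicts Claim 2.
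\end{proof}

\subsection{Rigid quotients}
We use the following facts about a simply connected $C'(\lambda)$ small cancellation complex, where $\lambda\le1/6$ and the $2$-cells have bounded perimeter.
\begin{enumerate}
\item[(S1)] The $1$-skeleton is hyperbolic, and boundary cycles of $2$-cells embed isometrically in it.
\item[(S2)] Every non-trivial immersed cycle contains a subpath obtained from the boundary of a $2$-cell by deleting at most three consecutive pieces.
\item[(S3)] If each edge lies on at most $\mu$ $2$-cells and $6\lambda\mu<1$, then every finitely generated group of automorphisms acts cocompactly on a connected, quasi-isometrically embedded subcomplex.
\end{enumerate}
The first two are standard consequences of Greendlinger's lemma, in the form \cite[Theorem 9.4]{MW}, and (S3) is \cite[Theorem 1.2]{MPW}. We also use that quasiconvex subgroups of finitely presented $C'(1/6)$ groups are separable. Indeed, these hyperbolic groups act properly and cocompactly on CAT(0) cube complexes by Wise \cite{Wi}, so Agol's theorem \cite{Ag} applies.

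\begin{lem}\label{lem:fill}
Given an admissible group $V$ and numbers $K,\rho$, there is a $\rho$-faithful quotient $W$ of $V$ such that
\begin{enumerate}
\item every $K$-bi-Lipschitz bijection of $W$ is close to a left translation;
\item $W$ is hyperbolic and non-abelian, and its finitely generated subgroups are quasiconvex and separable;
\item $W$ has no non-trivial finite normal subgroup.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a free normal subgroup $M$ of finite index in $V$; it acts freely on $T$. Fix a vertex $o$ and an $M$-equivariant map $\sigma$ from the vertices of $T$ to $V$. Then $\sigma$ is a quasi-inverse of $v\mapsto vo$. So there is $K_1$ such that
\begin{equation}\label{eq:F}
F(x)=\tilde f(\sigma(x))o
\end{equation}
is a $K_1$-quasi-isometry for every $K$-bi-Lipschitz bijection $\tilde f$ of $V$. Let $\cL_1,\dots,\cL_n$ be distinct patterns given by Lemma \ref{lem:pattern} for $K_1$, let $\cL$ be their union, and let $C=C(K_1,T)$. The axis $\ell_0$ of $t$ is not in $\cL$, since no non-zero power of $t$ lies in $N$. Let $p\geq1$ be an integer bounding the overlaps of distinct lines in $\cL\cup V\ell_0$.

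The stabilizer in $M$ of a line $\ell\in\cL_i$ is infinite cyclic and lies in $N$. Let $r_\ell$ be the $m_i$-th power of one of its generators. Its translation length $L_i$ depends only on $i$. Choose the $m_i$ so that $L_{i+1}>K_1L_i$ and $L_1$ is sufficiently large. All the lower bounds on $L_1$ used below depend only on $\rho$ and the data of the previous paragraph. The subgroup $D=\langle r_\ell:\ell\in\cL\rangle$ is normal in $V$ and lies in $M\cap N$. Put $W=V/D$ and $\Gamma=D\backslash T$.

For each $D$-orbit of lines $\ell\in\cL$, attach a $2$-cell to $\Gamma$ along $\langle r_\ell\rangle\backslash\ell$. The resulting complex is simply connected, $W$ acts on it properly and cocompactly, and its pieces have length at most $p$. So (S1) and (S2) apply, and (S2) gives the following.
\begin{quote}
$(\dagger)$ If $\gamma\in D$ is non-trivial, then for some $j$ its translation length is at least $L_j-3p$, and its axis shares a segment of length $L_j-3p$ with a line of $\cL_j$.
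\end{quote}
In particular, the quotient is as faithful as we wish, and $W$ is non-abelian.

(1) We may assume that the given bijection $f$ fixes $e$. Let $\tilde f$ and $\delta\in\Aut(D)$ be given by Lemma \ref{lem:lift}, and define $F$ by \eqref{eq:F}. Then $F(\gamma x)=\delta(\gamma)F(x)$ for $\gamma\in D$, so $F$ induces a $K_1$-quasi-isometry of $\Gamma$.

Let $\ell\in\cL_i$. The element $\gamma=\delta(r_\ell)$ has axis $F_*\ell$ and translation length $L\in[L_i/K_1,K_1L_i]$. By $(\dagger)$, there are $j$, a line $\ell'\in\cL_j$, and a segment $[x',y']\subset F_*\ell\cap\ell'$ of length $L_j-3p\le L$. Replacing $r_\ell$ and $r_{\ell'}$ by their inverses if necessary, assume that $\gamma$ and $r_{\ell'}$ both translate from $x'$ towards $y'$.

The images of $x'$ and $y'$ in $\Gamma$ are at distance at most $3p$. Choose $x,y\in\ell$ with $Fx$ and $Fy$ within $C$ of $x'$ and $y'$. The images of $x$ and $y$ in $\Gamma$ are then at distance at most $C_1:=K_1(3p+2C+K_1)$. By (S1), $d(x,r_\ell^my)\le C_1$ for some $m\in\Z$. Hence
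\[d(x',\gamma^my')\le C_2:=K_1C_1+K_1+2C.\]
Since $C_2<L_j-3p=d(x',y')\le L$, it follows that $d(\gamma x',y')\le C_2$. Thus $r_{\ell'}^{-1}\gamma\in D$ moves $x'$ by at most $C_2+3p<L_1-3p$, and it is trivial by $(\dagger)$. So $F_*\ell=\ell'$ and $L=L_j$, which forces $j=i$.

We have shown that $F$ preserves each $\cL_i$. By Lemma \ref{lem:pattern} it is close to an element of $V$. Hence $\tilde f$, and therefore $f$, is close to a left translation.

(2) The group $W$ is hyperbolic by (S1). The number of $2$-cells on an edge of $\Gamma$ is at most the number of lines of $\cL$ through a lift of that edge, which is bounded independently of the $m_i$. So (S3) shows that finitely generated subgroups are undistorted, hence quasiconvex. On a free basis of $M$, the group $M/D$ is presented by high powers of finitely many fixed words. These words are not proper powers, and are pairwise non-conjugate even up to inversion. So this presentation is $C'(1/6)$, and finitely generated subgroups of $M/D$ are separable. As $M/D$ has finite index, the same holds in $W$.

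(3) Let $Q\lhd W$ be finite and let $w\in Q$. Choose a lift $v\in V$ of $w$ minimizing $d(\ell_0,v\ell_0)$. We claim that $v\ell_0=\ell_0$. Suppose not. For arbitrarily large $m$, the element $w$ commutes with $t^m$, so $(vt^mv^{-1})t^{-m}\in D$. For large $m$, this product has an axis which consists of segments longer than $p$ on translates of $\ell_0$, separated by translates of the bridge from $\ell_0$ to $v\ell_0$. This is seen as in the proof of Lemma \ref{lem:pattern}; if the two lines meet, there is no bridge, and at most $p$ edges cancel at each junction.

A line of $\cL$ meets each of the long segments in length at most $p$. So by $(\dagger)$ there is a bridge, and it shares a segment of length $L_j-5p>L_j/2$ with some $\ell\in\cL_j$. Then one of the lines $r_\ell^{\pm1}v\ell_0$ is closer to $\ell_0$ than $v\ell_0$ is. This contradicts the choice of $v$.

Since $w$ has finite order, $\chi(v)=0$. So $v$ lies in the finite group $E=N\cap\operatorname{Stab}(\ell_0)$, which does not depend on the $m_i$. Thus the preimage $E'$ of $Q$ in $E$ maps onto $Q$. If $V\to W$ is sufficiently faithful, normality of $Q$ implies that $a$ and $t$ normalize $E'$. Hence $E'$ is trivial, and so is $Q$.
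\end{proof}

\subsection{Passing to the limit}

\begin{lem}\label{lem:HNN}
Let $W$ be a marked group satisfying (2) and (3) of Lemma \ref{lem:fill}. For all $k$ and $\rho$, it has a $\rho$-faithful admissible quotient in which $N_k$ is finite.
\end{lem}
\begin{proof}
We may assume $\rho\geq4$. Take a finite presentation of $W$ on $a,t$. Its relators have exponent sum zero in $t$. After conjugating them and enlarging $k\geq1$, we may assume that they are words in $a_0,\dots,a_k$.

The subgroup $N_{k-1}$ is quasiconvex and of infinite index, so it contains no infinite normal subgroup of $W$. By (3), its normal core is trivial. So each $w\ne e$ of length at most $\rho$ has a conjugate $w'\notin N_{k-1}$. By separability, there is a homomorphism $\pi$ from $W$ to a finite group with $\pi(w')\notin\pi(N_{k-1})$ for all these $w$. Form the HNN extension of a finite group
\[V'=\big\langle\pi(N_k),\ t\ \big|\ t\pi(x)t^{-1}=\pi(txt^{-1})\text{ for }x\in N_{k-1}\big\rangle.\]
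It is virtually free. By the choice of $k$, the assignment $a\mapsto\pi(a)$, $t\mapsto t$ defines a quotient $W\to V'$, and $\pi$ factors through it.

The maximal finite normal subgroup $Q$ of $V'$ fixes a vertex of the Bass--Serre tree, and hence fixes all vertices. So it lies in the edge group $\pi(N_{k-1})$, and it contains the image of no $w'$. Thus $W\to V'/Q$ is $\rho$-faithful. As $\rho\geq4$, the group $V'/Q$ is non-abelian, and so it is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amen}]
Start with the free group $V_1$ on $a,t$, and construct quotients
\[V_1\to W_1\to V_2\to W_2\to\cdots\]
as follows. We obtain $W_n$ from Lemma \ref{lem:fill} with $K=n$, and $V_{n+1}$ from Lemma \ref{lem:HNN} with $k=n$. At each step we take $\rho$ larger than at all earlier steps, with two further requirements. In passing to $W_n$, we fix $n$ distinct conjugates of each non-trivial element of $V_n$ of length at most $n$, and take $\rho$ at least twice their lengths. In passing to $V_{n+1}$, we take $\rho\ge n^2R_n$, where $R_n\geq 2$ bounds the lengths of the relators in a finite presentation of $W_n$.

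Let $G$ be the direct limit. It is a marked group in which every $N_k$ is finite, so $G=N\rtimes\Z$ with $N$ locally finite. The first requirement makes $G$ icc. Let $f$ be a bi-Lipschitz bijection of $G$; we may assume $f(e)=e$. It is $n$-bi-Lipschitz for some $n$. By the second requirement and Lemma \ref{lem:lift}, it lifts to an $n$-bi-Lipschitz bijection of $W_n$. The lift is close to a left translation, and hence so is $f$. The assertion about actions follows from Theorem \ref{thm:trans}.
\end{proof}

\section{concluding remarks}\label{sec:remarks}

(1) Known quasi-isometric rigidity theorems supply non-amenable examples. Let $G$ be the extended mapping class group of a closed orientable surface of genus at least $3$. It has no non-trivial finite normal subgroup, and each of its quasi-isometries is close to a translation \cite{BKMM}. By Theorem \ref{thm:trans}, continuous orbit equivalence implies conjugacy for all its transitive topologically free actions. This may be compared with Kida's theorem \cite{Ki} for measure preserving actions.

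(2) We do not know whether some group satisfies the conditions of Theorem \ref{thm:min} but not those of Theorem \ref{thm:trans}. Nor do we know whether Corollary \ref{cor:poly} extends to finitely generated solvable groups.

(3) Groups which are not finitely generated are not treated here. Besides the word metric, our category arguments use the countability of $\Aut(G)$.

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem{BKMM} J. Behrstock, B. Kleiner, Y. Minsky and L. Mosher, \emph{Geometry and rigidity of mapping class groups}, Geom. Topol. 16 (2012), 781--888.

\bibitem{BS} I. Benjamini and A. Shamov, \emph{Bi-Lipschitz bijections of $\Z$}, Anal. Geom. Metr. Spaces 3 (2015), 313--316.

\bibitem{Bo} B. H. Bowditch, \emph{Continuously many quasiisometry classes of $2$-generator groups}, Comment. Math. Helv. 73 (1998), 232--236.

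\bibitem{BT} M. Boyle and J. Tomiyama, \emph{Bounded topological orbit equivalence and $C^*$-algebras}, J. Math. Soc. Japan 50 (1998), 317--329.

\bibitem{CaM} C. H. Cashen and N. Macura, \emph{Line patterns in free groups}, Geom. Topol. 15 (2011), 1419--1475.

\bibitem{CM} M. I. Cortez and K. Medynets, \emph{Orbit equivalence rigidity of equicontinuous systems}, J. Lond. Math. Soc. (2) 94 (2016), 545--556.

\bibitem{GJS} S. Gao, S. Jackson and B. Seward, \emph{A coloring property for countable groups}, Math. Proc. Cambridge Philos. Soc. 147 (2009), 579--592.

\bibitem{GH} W. H. Gottschalk and G. A. Hedlund, \emph{Topological dynamics}, Amer. Math. Soc. Colloq. Publ. 36, 1955.

\bibitem{J1} Y. Jiang, \emph{On continuous orbit equivalence rigidity for virtually cyclic group actions}, Groups Geom. Dyn. 17 (2023), 555--576.

\bibitem{J2} Y. Jiang, \emph{Continuous orbit equivalence rigidity for left-right wreath product actions}, arXiv:2201.10765.

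\bibitem{Ki} Y. Kida, \emph{Orbit equivalence rigidity for ergodic actions of the mapping class group}, Geom. Dedicata 131 (2008), 99--109.

\bibitem{Li} X. Li, \emph{Continuous orbit equivalence rigidity}, Ergodic Theory Dynam. Systems 38 (2018), 1543--1563.

\bibitem{Li2} X. Li, \emph{Dynamic characterizations of quasi-isometry and applications to cohomology}, Algebr. Geom. Topol. 18 (2018), 3477--3535.

\bibitem{MPW} E. Mart\'inez-Pedroza and D. T. Wise, \emph{Local quasiconvexity of groups acting on small cancellation complexes}, J. Pure Appl. Algebra 215 (2011), 2396--2405; arXiv:1009.3407.

\bibitem{MW} J. P. McCammond and D. T. Wise, \emph{Fans and ladders in small cancellation theory}, Proc. London Math. Soc. (3) 84 (2002), 599--644.

\bibitem{MST} K. Medynets, R. Sauer and A. Thom, \emph{Cantor systems and quasi-isometry of groups}, Bull. Lond. Math. Soc. 49 (2017), 709--724.

\bibitem{OOS} A. Yu. Olshanskii, D. V. Osin and M. V. Sapir, \emph{Lacunary hyperbolic groups}, Geom. Topol. 13 (2009), 2051--2140.

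\bibitem{Wi} D. T. Wise, \emph{Cubulating small cancellation groups}, Geom. Funct. Anal. 14 (2004), 150--214.

\end{thebibliography}

\end{document}
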